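\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\dom}{\trianglerighteq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Thick ideals in quantum type $A$ via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Heidersdorf and Wenzl which describes the thick ideals of tilting modules for $U_q(\fsl_n)$ generated by standard facets, together with their nullities. One inclusion is a leading term computation in an exterior power, and the other is a rank estimate for a generalized Vandermonde matrix. We use neither Soergel's character formula nor Ostrik's theorem on tensor ideals.
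\end{abstract}

\subjclass[2020]{17B37, 18M15, 20G42}
\keywords{Thick ideals, Tilting modules, Quantum groups, Nullity, Cells}

\maketitle

\section{Introduction}

\subsection{Standard facets and cones}
Let $q$ be a primitive $\ell$-th root of unity with $\ell$ odd and $\ell>n\geq 2$. We consider tilting modules for Lusztig's quantum group $U_q(\fsl_n)$ over $\Bbbk=\Q(q)$ or $\mathbb C$. A \emph{thick ideal} is a class of tilting modules closed under direct sums, direct summands and tensoring with any tilting module. The thick ideal $\langle X\rangle$ generated by $X$ consists of the summands of the modules $X\otimes Z$.

Put $\rho=(n-1,\dots,1,0)$. We record a dominant weight $\nu$ by the integers $y=\nu+\rho=(y_1>\dots>y_n)$, which we also regard as a set. The Weyl module and the indecomposable tilting module of highest weight $\nu$ are denoted by $V_y$ and $T_y$. They do not change if a constant is added to all $y_i$.

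Let $\la$ be a Young diagram with $n$ boxes and column lengths $\la^T=(m_1,\dots,m_s)$. The integral points of the \emph{standard facet} $F_0(\la)$ of \cite{HW} are the sets
\begin{equation}\label{standard}
b=\{\,r_j+i\ell \mid 1\le j\le s,\ 0\le i<m_j\,\}
\end{equation}
with integers $0=r_1<\dots<r_s<\ell$. We call them \emph{standard points} of shape $\la$. They exist because $s<\ell$, and $\I(\la)$ denotes the thick ideal generated by all the corresponding $T_b$. A standard tableau of shape $\la$ defines the cone of all $y$ such that $y_i-y_j\geq\ell$ whenever $i$ stands directly above $j$. The union of these cones is the region $D(\la)$.

A \emph{chain} is a set of numbers whose mutual distances are at least $\ell$. Let $d_k(y)$ be the largest size of a union of $k$ chains in $y$. Shi's partition $\mu(y)$ is defined by $\mu_1+\dots+\mu_k=d_k(y)$. We write $\dom$ for the dominance order.

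\subsection{The main theorem}
Heidersdorf and Wenzl attach to a tilting module its \emph{nullity}, the order to which all quantum traces on its deformation vanish (see section \ref{sec:lift}). The following theorem contains their main result on type $A$, namely \cite[Theorem 1.6]{HW} in its detailed form \cite[Theorems 9.9 and 9.11]{HW}.

\begin{theorem}\label{main}
Let $\la$ be a Young diagram with $n$ boxes, and put $N(\la)=\sum_i(i-1)\la_i=\sum_j\binom{m_j}{2}$.
\begin{enumerate}
\item We have $\I(\la)=\langle T_b\rangle$ for every standard point $b$ of shape $\la$, and
\[
T_y\in\I(\la)\iff \mu(y)\dom\la^T\iff y\in D(\la).
\]
\item Every object of $\I(\la)$ has nullity at least $N(\la)$. Every module which generates $\I(\la)$, in particular every $T_b$, has nullity exactly $N(\la)$.
\item The ideal $\I(\la)$ is Ostrik's ideal for the two-sided cell labeled by $\la^T$, and $N(\la)$ is the value of Lusztig's $a$-function on this cell.
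\end{enumerate}
\end{theorem}

\subsection{Earlier work and the method}
The proof in \cite{HW} passes through Ostrik's theorem \cite{O97}, which matches thick ideals with Kazhdan--Lusztig cells. That theorem is deduced from Soergel's character formula \cite{So}, and so depends on the Kazhdan--Lusztig equivalence with representations of affine Lie algebras. Hardesty's determination of the support varieties of tilting modules in type $A$ \cite{Ha} also uses Soergel's formula.

Our proof of (1) and (2) needs only the basic properties of tilting modules listed in section \ref{sec:tilt}. The characters in a thick ideal span a subspace of $\bigwedge^n\Q[x^{\pm1}]$, and we observe that this subspace is stable under all $\Q[x^{\pm\ell}]$-linear substitutions. One substitution, applied to the character of $T_b$, gives an element with any prescribed leading term in $D(\la)$. The modules outside $D(\la)$ are excluded by evaluating characters at suitable points of the torus. Cells enter only in (3), where we need the known labeling of cells by partitions in order to translate (1) and (2).

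Several ingredients are familiar. The action of an affine Lie algebra on Grothendieck groups in type $A$ is well known, see e.g.\ \cite{CR}, and Lemma \ref{subst} is a form of it. Restriction to Levi subalgebras is a standard tool for support varieties \cite{O98,Co,Ha}, and it is applied to tensor ideals in \cite{CEO}. The nullity of $T_b$ is computed as in \cite{HW}. Lemma \ref{positive} is due to Andersen \cite{A92}, and section \ref{sec:chains} uses ideas of Shi, Greene and Stanley. We include proofs of all these steps.

\subsection{Structure of the article}
Section \ref{sec:tilt} collects the background and section \ref{sec:chains} the combinatorics. The two inclusions in (1) are proved in sections \ref{sec:gen} and \ref{sec:levi}, and the nullity is computed in section \ref{sec:null}. Section \ref{sec:cells} makes the comparison with cells. Section \ref{sec:questions} contains a remark on the modular case and a question.

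\section{Tilting modules for quantum groups}\label{sec:tilt}

We recall the facts about tilting modules which will be used.

\subsection{Characters and linkage}
Put $a_y=\det(x_i^{y_j})$. The \emph{content} of $y$ is the multiset of residues of the $y_i$ modulo $\ell$. For the following see \cite{APW,A92,Pa}.
\begin{enumerate}
\item[(T1)] Tilting modules are closed under tensor products and direct summands, and each is uniquely a direct sum of modules $T_y$. The character $\ch V_y$ is the restriction of $a_y/a_\rho$ to the torus $x_1\cdots x_n=1$.
\item[(T2)] (Linkage) In a Weyl filtration of $T_y$ the factor $V_y$ occurs once. Every other factor is $V_z$ for some $z$ with the same content as $y$ such that $y-z$ is a nonzero sum of positive roots $e_i-e_j$, $i<j$.
\item[(T3)] Let $\fl=\fsl_{n_1}\oplus\dots\oplus\fsl_{n_p}\subset\fsl_n$ be block diagonal. The restriction of a tilting module to $U_q(\fl)$ is tilting. The indecomposable tilting modules of $U_q(\fl)$ are the outer tensor products of those of the factors.
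\end{enumerate}
The first claim of (T3) is easy in type $A$. Each $T_y$ is a summand of a tensor product of quantum exterior powers of the vector representation, and these restrict to sums of outer tensor products of exterior powers.

\begin{lemma}\label{simple}
If $b$ is a standard point, then $T_b=V_b$.
\end{lemma}

\begin{proof}
Let $V_z$ be a factor of $T_b$, with $z$ as in (T2). Then $z_n\ge b_n=0$, and $z$ has the same content and the same sum as $b$. Among the sets of nonnegative integers with this content, $b$ is the only one of minimal sum. Hence $z=b$.
\end{proof}

\subsection{Lifts and the nullity}\label{sec:lift}
Let $R=\Bbbk[[v-q]]$. The definition of the nullity rests on the following standard fact, see \cite[\S5]{AP} and compare \cite[E.19--E.22]{Ja}.
\begin{enumerate}
\item[(T4)] Every tilting module $X$ is the reduction of a tilting module $X_R$ for $U_v(\fsl_n)$ over $R$, unique up to isomorphism. Lifting is compatible with direct sums and tensor products.
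\end{enumerate}
The \emph{nullity} of $X$ is the largest $k$ such that the quantum trace $\Tr(f)$ lies in $(v-q)^kR$ for all $f\in\End(X_R)$. The trace of the identity is
\[
\dim_vX=\ch X(v^{n-1},v^{n-3},\dots,v^{1-n}).
\]
With $[d]=(v^d-v^{-d})/(v-v^{-1})$, Weyl's formula reads
\begin{equation}\label{weyl}
\dim_vV_y=\prod_{i<j}\frac{[y_i-y_j]}{[j-i]}.
\end{equation}

\section{Combinatorics of chains}\label{sec:chains}

In this section $y$ may have real coordinates. A \emph{block} of $y$ is a set of consecutive coordinates of diameter less than $\ell$. It meets any chain at most once.

\subsection{Chains and blocks}
We use Shi's greedy algorithm, as presented in \cite{Co,HW}. The formula below is a sharpened special case of Greene's theorem \cite{Gr}.

\begin{lemma}\label{greedy}
The sequence $\mu(y)$ is a partition, and $y$ is a disjoint union of chains of sizes $\mu_1(y),\mu_2(y),\dots$. For every $k\ge1$ there is a decomposition of $y$ into blocks $B$ with
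\[
d_k(y)=\sum_B\min(k,|B|).
\]
\end{lemma}

\begin{proof}
Start with empty sets $C_1,C_2,\dots$. Go through $y$ in decreasing order, and add each element to the first $C_j$ which remains a chain. Put $U=C_1\cup\dots\cup C_k$. If $z\in y\setminus U$, then each of $C_1,\dots,C_k$ has an element in $(z,z+\ell)$.

Take the smallest $z\in y\setminus U$ and form the block $y\cap[z,z+\ell)$. Repeat this with the smallest element of $y\setminus U$ not yet covered, as long as there is one. These blocks are disjoint, and each contains exactly $k$ elements of $U$. The uncovered elements lie in $U$, and we make each of them a block by itself. Now $|B\cap U|=\min(k,|B|)$ for every block, and no union of $k$ chains can meet $B$ in more elements. So $d_k(y)=|U|=\sum_B\min(k,|B|)$.

It follows that $\mu_j(y)=|C_j|$. Finally $|C_{k+1}|\le|C_k|$, as otherwise replacing $C_k$ by $C_{k+1}$ would enlarge $U$.
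\end{proof}

\subsection{The region $D(\la)$}
The exchange argument in the next proof is Stanley's argument for claw-free graphs \cite{St}.

\begin{lemma}\label{region}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu(y)\dom\la^T$;
\item[(b)] $y$ is a disjoint union of chains of sizes $m_1,\dots,m_s$;
\item[(c)] $y\in D(\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) hold by definition.

Assume (a). One passes from $\mu(y)$ to $\la^T$ by repeatedly moving a unit from a part to a smaller, possibly zero, part. By Lemma \ref{greedy} it therefore suffices to rearrange two disjoint chains with $|C|>|C'|$ into chains of sizes $|C|-1$ and $|C'|+1$. Join two elements of $C\cup C'$ if their distance is less than $\ell$. This graph is bipartite with degrees at most $2$, so its components are paths and even cycles. Some component has exactly one more element in $C$ than in $C'$. Exchange the roles of $C$ and $C'$ on this component. This proves (b).

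Assume (b). Write the chains in decreasing order down the columns of $\la$, and then sort each row into decreasing order. Let $z$ be the $k$-th largest entry of a row other than the first. Before sorting, the row above had entries $\ge z+\ell$ over the $k$ entries $\geq z$. So its $k$-th largest entry is $\ge z+\ell$, and the columns are still decreasing chains after sorting. Replacing $y_i$ by $i$ gives a standard tableau whose cone contains $y$.
\end{proof}

\begin{example}
Let $\la^T=(4,2)$ and $y=(3\ell,2\ell+1,2\ell,\ell,\ell-1,0)$. The only standard tableau of shape $\la$ whose cone contains $y$ has the columns $(1,3,4,6)$ and $(2,5)$. The equations $x_3-x_4=\ell=x_2-x_5$ have no strictly decreasing solution. So $D(\la)$ must include the cones of tableaux whose facet misses the dominant chamber. Such a $y$ is not reached by adding a dominant weight to a dominant point of that facet, but it is covered by Proposition \ref{generate}.
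\end{example}

\section{Generating the ideals}\label{sec:gen}

We show that $T_b$ generates every $T_y$ with $y\in D(\la)$. Only (T1) and (T2) are needed for this.

\subsection{Thick ideals as subspaces}
Let $E=\Q[x^{\pm1}]$. We identify $\Lambda=\bigwedge^nE$ with the antisymmetric Laurent polynomials in $x_1,\dots,x_n$, so that $a_y=x^{y_1}\wedge\dots\wedge x^{y_n}$. The $a_y$ form a basis, and $\Lambda$ is graded by content. Put
\[
t_y=\sum_z(T_y:V_z)\,a_z,
\]
where the $z$ are normalized as in (T2). Then $t_y$ is homogeneous for the content. For the factors $z\ne y$ the Euclidean norms satisfy $\|y\|^2-\|z\|^2=(y-z,y+z)>0$, because $y+z$ is strictly decreasing. Hence the $t_y$ form a basis of $\Lambda$, and
\begin{equation}\label{triangular}
a_y\in t_y+\operatorname{span}\{\,t_z\mid \|z\|<\|y\|\,\}.
\end{equation}

For a thick ideal $I$ let $M(I)$ be the span of the $t_y$ with $T_y\in I$. It is a graded subspace of $\Lambda$. The quotients $t_z/a_\rho$ are homogeneous lifts of the tilting characters, and they span the symmetric Laurent polynomials. The product $(t_z/a_\rho)\,t_y$ is a sum of elements $t_w$ with $T_w$ a summand of $T_z\otimes T_y$. So $M(I)$ is stable under multiplication by symmetric Laurent polynomials.

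\begin{lemma}\label{subst}
Let $\varphi:E\to E$ be $\Q[x^{\pm\ell}]$-linear. Then $\bigwedge^n\varphi$ maps $M=M(I)$ into itself.
\end{lemma}

\begin{proof}
Let $A$ be the algebra of all such maps. For $\varphi\in A$ let $\varphi_i$ denote its action on the $i$-th factor of $E^{\otimes n}$, and put $\partial(\varphi)=\varphi_1+\dots+\varphi_n$. The $\varphi$ with $\partial(\varphi)M\subset M$ form a Lie subalgebra $L\subset A$. It contains multiplication by $x^k$, since $\partial(x^k)=\sum_ix_i^k$ is symmetric.

For $r\in\Z/\ell$ let $\pi_r\in A$ be the projection onto the monomials with exponent congruent to $r$. The maps $x^k\pi_r$ span $A$, and $\sum_rx^k\pi_r=x^k$. The operator $\partial(x^k\pi_r)$ changes the content by replacing one $r$ by $r+k$. If $\ell\nmid k$, these changes are different for different $r$. As $M$ is graded, we get $x^k\pi_r\in L$. If $\ell\mid k$, then
\[
x^k\pi_r-x^k\pi_{r+1}=[x^{k-1}\pi_{r+1},\,x\pi_r]\in L .
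\]
Together with $x^k\in L$ this again gives $x^k\pi_r\in L$. So $L=A$.

The operators $\varphi_i$ commute. By Newton's identities, $\bigwedge^n\varphi=\varphi_1\cdots\varphi_n$ is a polynomial in the power sums $\partial(\varphi^k)$, all of which preserve $M$.
\end{proof}

\subsection{Leading terms}

\begin{proposition}\label{generate}
Let $b$ be a standard point of shape $\la$. If $y$ is a disjoint union of chains of sizes $m_1,\dots,m_s$, then $T_y\in\langle T_b\rangle$.
\end{proposition}

\begin{proof}
Let $M=M(\langle T_b\rangle)$. It contains $t_b$, which equals $a_b$ by Lemma \ref{simple}. List the $j$-th chain in increasing order as $\gamma_{j,i}+i\ell$, $0\le i<m_j$. The chain condition says that $\gamma_{j,0}\le\gamma_{j,1}\le\cdots$.

For rational parameters $c_{j,i}$ put $g_j=\sum_ic_{j,i}x^{\gamma_{j,i}}$. The monomials $x^{r_j}$ from \eqref{standard} are part of a basis of $E$ over $\Q[x^{\pm\ell}]$, so there is a $\Q[x^{\pm\ell}]$-linear $\varphi$ with $\varphi(x^{r_j})=g_j$. Applying Lemma \ref{subst} to $a_b$ gives
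\[
\bigwedge_{j=1}^s\bigl(g_j\wedge x^\ell g_j\wedge\dots\wedge x^{(m_j-1)\ell}g_j\bigr)\in M .
\]
This holds for all values of the parameters. So $M$ contains the coefficient of $\prod_{j,i}c_{j,i}$, which is
\[
f=\sum_{w_1,\dots,w_s}\ \bigwedge_{j=1}^s\ \bigwedge_{i=0}^{m_j-1}x^{\gamma_{j,w_j(i)}+i\ell},
\]
where $w_j$ runs over the permutations of $\{0,\dots,m_j-1\}$.

In each term the sum of the squared exponents is a constant plus $2\ell\sum_{j,i}i\,\gamma_{j,w_j(i)}$. By the rearrangement inequality it is maximal exactly when $\gamma_{j,w_j(i)}=\gamma_{j,i}$ for all $j,i$. These maximal terms are all equal to the term with every $w_j=1$, and that term is $\pm a_y$. Every other term is zero or $\pm a_z$ with $\|z\|<\|y\|$. By \eqref{triangular}, $t_y$ has a nonzero coefficient in $f$. Since $M$ is spanned by a subset of the basis $\{t_z\}$, we conclude that $T_y\in\langle T_b\rangle$.
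\end{proof}

\section{The nullity}\label{sec:null}

\subsection{The nullity of a generator}

\begin{proposition}\label{nullity}
Let $b$ be a standard point of shape $\la$. Every $X\in\langle T_b\rangle$ has nullity at least $N(\la)$, and equality holds if $\langle X\rangle=\langle T_b\rangle$.
\end{proposition}

\begin{proof}
The lift of $T_b=V_b$ is irreducible over the fraction field of $R$, so its endomorphisms are the scalars $R$. The nullity of $T_b$ is therefore the order of vanishing of \eqref{weyl} at $v=q$. For $d>0$ the number $[d]$ has a simple zero at $q$ if $\ell\mid d$, and is a unit otherwise. The order is thus the number of congruent pairs in $b$, which is $\sum_j\binom{m_j}2=N(\la)$.

Suppose $X\in\langle X'\rangle$. By (T4), $X_R$ is a summand of some $X'_R\otimes Z_R$. Extend $f\in\End(X_R)$ by zero and take the partial trace over $Z_R$. The result is an endomorphism of $X'_R$ with the same trace as $f$. So the nullity of $X$ is at least that of $X'$, and both claims follow.
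\end{proof}

\subsection{Positivity}
Put $\eta=e^{\pi\sqrt{-1}/\ell}$, and let $\delta(X)$ be the value of the Laurent polynomial $\dim_vX$ at $v=\eta$. Andersen's result \cite{A92} is a consequence of the last two propositions.

\begin{lemma}\label{positive}
We have $\delta(T_y)>0$ if $y_1-y_n<\ell$, and $\delta(T_y)=0$ otherwise.
\end{lemma}

\begin{proof}
In the first case $y$ is a shift of a standard point of shape $(n)$. So $T_y=V_y$, and \eqref{weyl} is a quotient of products of numbers $\sin(\pi d/\ell)$ with $0<d<\ell$.

In the second case $y$ is the union of the chain $\{y_1,y_n\}$ and $n-2$ single points. By Propositions \ref{generate} and \ref{nullity} for $\la=(n-1,1)$, the nullity of $T_y$ is positive. Hence $\dim_vT_y$ vanishes at $q$. Up to a power of $v$ it is an integer polynomial in $v^2$. Since $q^2$ and $\eta^2$ are both primitive $\ell$-th roots of unity, it also vanishes at $\eta$.
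\end{proof}

\section{Restriction to Levi subalgebras}\label{sec:levi}

We prove the converse of Proposition \ref{generate}.

\begin{proposition}\label{exclude}
Let $b$ be a standard point of shape $\la$. If $T_y\in\langle T_b\rangle$, then $\mu(y)\dom\la^T$.
\end{proposition}

\begin{proof}
Fix $k\le s$. Let $B_1,\dots,B_p$ be the blocks from Lemma \ref{greedy}, in decreasing order. Put $n_i=|B_i|$ and $\fl=\fsl_{n_1}\oplus\dots\oplus\fsl_{n_p}$. Let $\xi\in\mathbb C^n$ be the concatenation of the vectors $(\eta^{n_i-1},\eta^{n_i-3},\dots,\eta^{1-n_i})$, and put $\delta_\fl(X)=\ch X(\xi)$.

The function $\delta_\fl$ is additive and multiplicative. It depends only on the restriction to $U_q(\fl)$, and on an outer tensor product it is the product of the values of $\delta$. By (T3) and Lemma \ref{positive}, applied to the $\fsl_{n_i}$, it is nonnegative on tilting modules. So the modules with $\delta_\fl(X)=0$ form a thick ideal.

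The weight spaces of $T_y$ whose weights differ from the highest one by the root lattice of $\fl$ form a $U_q(\fl)$-summand. Its highest weight is that of $T_{B_1}\boxtimes\dots\boxtimes T_{B_p}$, so it contains this module as a summand. Each $B_i$ has diameter less than $\ell$, hence $\delta_\fl(T_y)>0$. As $T_y\in\langle T_b\rangle$, it follows that $\delta_\fl(T_b)\ne0$. By Lemma \ref{simple}, this says that the Schur polynomial $a_b/a_\rho$ is nonzero at $\xi$.

Within each block the coordinates of $\xi$ are distinct and have the same $\ell$-th power. Multiply each block by a generic scalar close to $1$. We obtain a point $x$ with distinct coordinates at which $a_b/a_\rho$ is still nonzero. So the matrix $(x_h^{\,e})_{1\le h\le n,\ e\in b}$ is invertible.

Consider its $m_1+\dots+m_k$ columns $e=r_j+i\ell$ with $j\le k$. On the rows of one block $B$ the value $x_h^\ell$ is constant, so there the column $r_j+i\ell$ is a multiple of the column $r_j$. These rows therefore contribute at most $\min(k,|B|)$ to the rank of the chosen columns. Since the columns are independent,
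\[
m_1+\dots+m_k\ \le\ \sum_B\min(k,|B|)\ =\ d_k(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Propositions \ref{generate} and \ref{exclude} and Lemma \ref{region}, the conditions $T_y\in\langle T_b\rangle$, $\mu(y)\dom\la^T$ and $y\in D(\la)$ are equivalent. The last two do not involve $b$, so $\langle T_b\rangle=\I(\la)$ for every $b$. Part (2) is now Proposition \ref{nullity}.
\end{proof}

\section{Cells and the $a$-function}\label{sec:cells}

It remains to express the result in the language of cells. No representation theory of the quantum group is involved in this step.

\subsection{The labeling of cells}
Let $W^+$ be the set of elements of the affine Weyl group whose alcoves are dominant. The lower closure of an alcove is given by inequalities $k_{ij}\ell\le y_i-y_j<(k_{ij}+1)\ell$ for $i<j$. So $\mu(y)$ is constant on it, and this defines $\mu(w)$ for $w\in W^+$. We use the following published facts.
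\begin{enumerate}
\item[(C1)] The two-sided cells $c_\mu$ are labeled by the partitions of $n$, and $w\in W^+$ lies in $c_{\mu(w)}$ (\cite{L1,Shi86}, see also \cite{Co,Ha}). Moreover $c_{\mu'}\le_{LR}c_\mu$ if and only if $\mu'\dom\mu$ \cite{Shi96}.
\item[(C2)] The cell $c_\mu$ contains the longest element of a parabolic subgroup $\prod_jS_{\mu_j}$. Its $a$-value is the length $\sum_j\binom{\mu_j}2$ of this element \cite{Shi86,L2}.
\item[(C3)] The set $A_\mu=c_\mu\cap W^+$ is a single right cell \cite{LX}.
\end{enumerate}
By definition, Ostrik's ideal for $c_\mu$ consists of the direct sums of the $T_y$ with $y$ in the lower closure of the alcove of some $w\in W^+$ with $w\le_RA_\mu$. We do not assume that this class is an ideal.

\begin{lemma}\label{order}
We have $A_{\mu'}\le_RA_\mu$ if and only if $\mu'\dom\mu$.
\end{lemma}

\begin{proof}
The condition is necessary by (C1). For the converse we may assume that $\mu'^T$ arises from $\mu^T$ by replacing two parts $(e+1,c)$ by $(e,c+1)$, where $e>c\ge0$.

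Choose a generic real point $y$ with $c$ coordinates near $0$, one near $2\ell/3$ and $e$ near $4\ell/3$. For each remaining part of $\mu^T$ add a tight cluster of that size, far above these coordinates and far from the other clusters. Such a cluster $B$ contributes $\min(k,|B|)$ to $d_k(y)$. The lowest $e+c+1$ coordinates contribute $\min(k,e+1)+\min(k,c)$. Indeed, they split into two blocks of sizes $e+1$ and $c$, and also into $c$ chains of size two and $e+1-c$ single points. So $\mu(y)=\mu$.

Now add $\ell$ to all but the lowest $c+1$ coordinates. The new point $y'$ consists of blocks at mutual distance at least $\ell$ whose sizes are the parts of $\mu'^T$. So $\mu(y')=\mu'$.

Let $w,w'\in W^+$ belong to $y,y'$. As $y'-y$ is dominant, every reflection hyperplane separating $y$ from the fundamental alcove also separates $y'$ from it. Thus $w'=wu$ with lengths adding, and so $w'\le_Rw$. The claim follows from (C3).
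\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By Lemma \ref{order}, Ostrik's ideal for $c_{\la^T}$ consists of the sums of the $T_y$ with $\mu(y)\dom\la^T$. By part (1) this is $\I(\la)$. By (C2) the $a$-value of $c_{\la^T}$ is $\sum_j\binom{m_j}2=N(\la)$.
\end{proof}

\section{Remarks and questions}\label{sec:questions}

\subsection{The modular case}
Part (1) of Theorem \ref{main} also holds for $SL_n$ in prime characteristic $\ell>n$. The facts (T1)--(T3) hold there \cite[Appendix E]{Ja}, so Lemma \ref{simple} and Proposition \ref{generate} are unchanged. Proposition \ref{exclude} needs in addition only the first case of Lemma \ref{positive} and the inequality $\delta\ge0$. The first case has the same proof. The inequality follows from the quantum case, because a modular tilting character is a sum of quantum tilting characters \cite[5.3]{A98}.

\subsection{Arbitrary thick ideals}
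Ostrik's work shows moreover that in the quantum case every thick ideal is a sum of ideals $\I(\la)$. This is not part of Theorem \ref{main}, and we have not reproved it. It cannot follow from (T1)--(T3) alone, since there are infinitely many thick ideals in the modular case. Is there an equally elementary proof which makes further use of the nullity?

\end{document}
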